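\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Vanishing moments and wavelet coefficient decay over arbitrary closed dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uhr derived weighted mixed $\rL^p$-estimates for wavelet coefficients from
vanishing moments, for irreducibly admissible dilation groups with a
temperately embedded dual orbit. We treat all closed subgroups of
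${\rm GL}(d,\R)$ and all exponents $0<p,q\le\infty$. The estimates hold for all
polynomially bounded weights if and only if the dual action is {\em temperate},
which is a quantitative form of properness. For compactly supported smooth
functions we find the size of the coefficients up to constant factors,
uniformly over all invertible matrices.

We then show that a single compactly supported wavelet whose kernel lies in
$\rL^p$, for some $p<1$, forces the whole family of estimates. For groups with
finitely many components any $p<2$ suffices, and there is an equivalent
criterion in terms of stabilizers and eigenspaces. Both ranges of $p$ are
optimal. Finally, we decide which integrably admissible groups with finitely
many components act temperately, and we show that the completely reducible ones
always do so on a Zariski open frequency support.
\end{abstract}

\section{Introduction}

Vanishing moments are the classical means of making wavelet coefficients small.
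In several variables the appropriate kind of vanishing moments depends on the
dilations in use. This was worked out by F\"uhr \cite{Fu15}, in order to apply
the coorbit theory of Feichtinger and Gr\"ochenig \cite{FeGr} to general
dilation groups. His results give sufficient conditions, and they concern
irreducible representations. The present paper asks exactly which closed matrix
groups allow such results.

Let $H<{\rm GL}(d,\R)$ be closed, with left Haar measure $dh$. The group
$G=\R^d\rtimes H$ has left Haar measure $|\det h|^{-1}dx\,dh$. The
{\bf wavelet transform} of $f\in\rL^2(\R^d)$ with respect to
$\psi\in\rL^2(\R^d)$ is
\[
 \cW_\psi f(x,h)=|\det h|^{-1/2}\int_{\R^d}f(y)\,\overline{\psi(h^{-1}(y-x))}\,dy ~.
\]
We measure its decay by the (quasi-)norms
\[
 \|F\|_{\rL^{p,q}_v}=\Big(\int_H\|F(\cdot,h)v(\cdot,h)\|_p^q\,\frac{dh}{|\det h|}\Big)^{1/q},
 \qquad 0<p,q\le\infty~,
\]
with the usual change for $q=\infty$, and write $\rL^p_v=\rL^{p,p}_v$. We put
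$|F|_{t,t}=\sup_{\xi,\,|\alpha|\le t}(1+|\xi|)^t|\partial^\alpha F(\xi)|$.

The {\bf dual action} of $H$ is $\xi\mapsto h^T\xi$. The group is
{\bf irreducibly admissible} if this action has an open conull orbit $\cO$ with
compact stabilizers. More generally, it is {\bf integrably admissible} with
{\bf (essential) frequency support} $\cO$ if $\cO$ is an open conull invariant
set on which the action is proper and cocompact \cite{CuFuTa,FuVV}. The central
result of \cite{Fu15}, Theorem 3.7, is the estimate
\begin{equation}\label{eq:main}
 \|\cW_\psi f\|_{\rL^{p,q}_v}\le C\,|\widehat f|_{t,t}\,|\widehat\psi|_{t,t}
\end{equation}
for all $f,\psi$ with vanishing moments in $\cO^c$ of sufficiently high order
$t$. It assumes that $1\le p\le\infty$ and $1\le q<\infty$, that $H$ is
irreducibly admissible, and that $\cO$ is {\em temperately embedded}, which
means that two integrals over $H$ are finite.

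Temperate embeddedness was verified in \cite{Fu15} for $d=2$. Criteria for atoms
followed in \cite{Fu16}. F\"uhr and Raisi Tousi \cite{FuRT} gave sufficient
pointwise inequalities, and checked them for abelian and generalized shearlet
groups. Currey, F\"uhr and Oussa \cite{CuFuOu} obtained compactly supported
atoms for all groups in dimension three outside one family. All these papers
assume irreducibility. Coorbit theory itself was extended to integrably
admissible groups by F\"uhr and van Velthoven \cite{FuVV}, with bandlimited
wavelets. For decomposition spaces, Voigtlaender \cite{Vo} has sufficient
conditions for compactly supported generators, to be checked for each covering.

The paper is organized as follows. In Section \ref{sec:temp}, $H$ is any closed
group and $\cO$ is any open invariant set. Theorem \ref{thm:central} states that
(\ref{eq:main}) holds for all $p,q$ and all polynomially bounded weights
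{\em if and only if} the action on $\cO$ is temperate. For power weights, the
proof determines the best order $t$ up to an additive constant (Corollary
\ref{cor:order}). Section \ref{sec:two} treats $f,\psi\in C_c^\infty(\R^d)$,
for which we compute $\|\cW_\psi f(\cdot,h)\|_p$ up to constant factors from
finitely many moments (Theorem \ref{thm:two}). This gives an exact criterion for
$\cW_\psi f\in\rL^{p,q}_v$, with no assumption on $H$.

Section \ref{sec:cpt} contains a converse for a single wavelet. Suppose that
$\cW_\psi\psi\in\rL^p(G)$ for some $p<1$ and some bounded, compactly supported
$\psi\ne0$. Then $H$ acts temperately on the complement of an algebraic set, and
compactly supported wavelets with any prescribed polynomial decay exist (Theorem
\ref{thm:cpt}).

In Section \ref{sec:alg} we decide the condition for two large classes. If $H$
has finitely many components, then $p<2$ suffices, and temperateness is governed
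by certain eigenspaces of elements of the Lie algebra (Theorems
\ref{thm:generic} and \ref{thm:cocompact}). This class contains all irreducibly
admissible groups. If $H$ acts completely reducibly on $\R^d$, with any number of
components, it acts temperately on every Zariski open frequency support (Theorem
\ref{thm:red}). Temperateness is a relative of the {\em sharpness} of Kassel and
Kobayashi \cite{KaKo}, and the proof of Theorem \ref{thm:red} adapts the idea by
which Kassel and Tholozan \cite{KaTh} proved the sharpness conjecture. Outside
these two classes our characterizations still hold, but we have no algebraic test
for temperateness.

The examples in Section \ref{sec:ex} show that the ranges $p<1$ and $p<2$ are
optimal. They also exhibit two phenomena that do not occur for irreducibly
admissible groups.

\section{Temperate dual actions and vanishing moments}\label{sec:temp}

We write $X\preceq Y$ if $X\le CY$ with a constant independent of the variables
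under consideration, and $X\asymp Y$ if $X\preceq Y\preceq X$. With the operator
norm $\|\cdot\|$, let
\[
 \omega(h)=\max(\|h\|,\|h^{-1}\|)\ge1~.
\]
A measurable $v:G\to\R^+$ is {\bf polynomially bounded} if
$v(x,h)\preceq(1+|x|)^s\omega(h)^N$ for some $s,N\ge0$. We put
$\|F\|_{\rL^p_s}=\|(1+|\cdot|)^sF\|_p$ for functions on $\R^d$.

Let $\cO\subset\R^d$ be nonempty, open and $H^T$-invariant, and let
\[
 A(\xi)=\frac{\min(1,\dist(\xi,\cO^c))}{1+|\xi|}~.
\]
For an open dual orbit this is the auxiliary function of \cite{Fu15}, up to a
factor of at most $2$. The sets $\{A\ge c\}$, $c>0$, are compact subsets of
$\cO$, and
\begin{equation}\label{eq:moderate}
 A(g\xi)\ge\omega(g)^{-2}A(\xi)\qquad\mbox{for all $g\in{\rm GL}(d,\R)$ with $g\cO=\cO$.}
\end{equation}

\begin{definition}
$H$ acts {\bf temperately} on $\cO$, with {\bf exponent} $\theta>0$, if
\[
 A(\xi)A(h^T\xi)\preceq\omega(h)^{-\theta}\qquad(\xi\in\cO,~h\in H)~.
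\]
\end{definition}

This is a two-point version of one of the inequalities in \cite{FuRT}. We use the
same terminology for the group $H^T$. Temperate actions are proper. The property
is preserved by linear changes of coordinates and by shrinking $\cO$. By
(\ref{eq:moderate}), it may be checked on a subgroup of finite index.

\begin{definition}[\cite{Fu15}]
A function $f\in\rL^1\cap\rL^2(\R^d)$ has {\bf vanishing moments in $\cO^c$ of
order $t$} if $\widehat f\in C^t(\R^d)$ and $\partial^\alpha\widehat f=0$ on
$\cO^c$ for all $|\alpha|<t$.
\end{definition}

We shall use coordinates that treat $f$ and $\psi$ alike. Let
\[
 T_h=(I+hh^T)^{-1/2},\qquad S_h=h^TT_h,\qquad J(h)=\det(I+hh^T)^{1/2}~.
\]
Then $|T_h\zeta|^2+|S_h\zeta|^2=|\zeta|^2$, and therefore
\begin{equation}\label{eq:TS}
 \|T_h\|,\|S_h\|\le1~,\qquad(1+|T_h\zeta|)(1+|S_h\zeta|)\ge1+|\zeta|~.
\end{equation}
Moreover $\|T_h^{-1}\|\asymp1+\|h\|$. The Fourier transform of
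$\cW_\psi f(\cdot,h)$ is
$|\det h|^{1/2}\widehat f(\xi)\overline{\widehat\psi(h^T\xi)}$. Put
$\Phi_h(\zeta)=\widehat f(T_h\zeta)\overline{\widehat\psi(S_h\zeta)}$. The
substitution $\xi=T_h\zeta$ gives
$\cW_\psi f(x,h)=|\det h|^{1/2}J(h)^{-1}\Phi_h^\vee(T_hx)$, and hence
\begin{equation}\label{eq:normal}
 \|\cW_\psi f(\cdot,h)\|_{\rL^p_s}
 =|\det h|^{1/2}J(h)^{1/p-1}\,\big\|(1+|T_h^{-1}\cdot|)^s\,\Phi_h^\vee\big\|_p~.
\end{equation}
For given $p,q,s$ we abbreviate
\[
 \Lambda(h)=|\det h|^{1/2-1/q}J(h)^{1/p-1}(1+\|h\|)^s~.
\]

\begin{lemma}\label{lem:vol}
$\omega^{-\kappa}\in\rL^1(H)$ for all $\kappa>2d^2$.
\end{lemma}
\begin{proof}
It suffices to show that $\{h\in H:\omega(h)\le r\}$ has measure
$\preceq r^{2d^2}$. Fix a compact neighborhood $U$ of $I$ in ${\rm GL}(d,\R)$.
Pick a maximal family $(h_i)$ in the given set such that the $h_iU$ are disjoint.
They lie in $\{\omega\le Cr\}$, which has measure $\preceq r^{2d^2}$ for the Haar
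measure $|\det g|^{-d}dg$ of ${\rm GL}(d,\R)$. So there are $\preceq r^{2d^2}$
indices. By maximality the sets $h_i(UU^{-1}\cap H)$ cover the given set.
\end{proof}

\begin{theorem}\label{thm:central}
Let $H$ be closed, and let $\cO$ be nonempty, open and invariant. The following
are equivalent:
\begin{enumerate}
\item[(a)] $H$ acts temperately on $\cO$.
\item[(b)] For all $0<p,q\le\infty$ and all polynomially bounded $v$ there are
$t$ and $C$ such that (\ref{eq:main}) holds for all $f,\psi$ with vanishing
moments in $\cO^c$ of order $t$.
\item[(c)] The conclusion of (b) holds for $p=q=1$ and $v=\omega^N$, for one
$N>0$.
\end{enumerate}
More precisely, let $\theta$ be an exponent and
$v\preceq(1+|x|)^s\omega^N$. Choose an integer $m>\max(d,s+d/p)$, and
$\kappa\ge0$ with $\Lambda\omega^{N-\kappa}\in\rL^q(H)$. Then every integer
$t>m+\kappa/\theta$ works in (b). Conversely, if $t$ works in (c), then
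$N/(t+\frac12\dim H)$ is an exponent.
\end{theorem}

\begin{proof}
Assume (a). Since $\Lambda$ is dominated by a power of $\omega$, Lemma
\ref{lem:vol} shows that $\kappa$ exists. Let
$|\widehat f|_{t,t}=|\widehat\psi|_{t,t}=1$. For $|\alpha|\le m$ we have
\begin{equation}\label{eq:envelope}
 |\partial^\alpha\widehat f(\xi)|\preceq A(\xi)^{t-m}(1+|\xi|)^{-m}~,
\end{equation}
and likewise for $\psi$. This is clear if $\dist(\xi,\cO^c)\ge1$. Otherwise it
follows, as in \cite{Fu15}, from Taylor's formula at a nearest point of $\cO^c$.
By (\ref{eq:TS}), the Leibniz rule and (a), we get
\[
 |\partial^\alpha\Phi_h(\zeta)|\preceq\omega(h)^{-\theta(t-m)}(1+|\zeta|)^{-m}
 \qquad(|\alpha|\le m)~.
\]
As $m>d$, it follows that
$|\Phi_h^\vee(y)|\preceq\omega(h)^{-\kappa}(1+|y|)^{-m}$. As $m>s+d/p$, formula
(\ref{eq:normal}) now yields
$\|\cW_\psi f\|_{\rL^{p,q}_v}\preceq\|\Lambda\omega^{N-\kappa}\|_{\rL^q(H)}$.
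This proves (b), and (b) contains (c).

Assume (c). Fix a smooth $\varphi$, compactly supported in the open unit ball,
with $\varphi(\xi)=1$ for $|\xi|\le1/2$. Given $\xi\in\cO$ and $h\in H$, let
$\eta=h^T\xi$. With $r_\xi=\min(1,\dist(\xi,\cO^c))$, define
\[
 \widehat f=\varphi((\cdot-\xi)/r_\xi)~,\qquad\widehat\psi=\varphi((\cdot-\eta)/r_\eta)~.
\]
Both are supported in $\cO$, and
$|\widehat f|_{t,t}|\widehat\psi|_{t,t}\preceq(A(\xi)A(\eta))^{-t}$. The set of
$u\in H$ with $\|u-I\|\le A(\eta)/2$ has measure $\succeq A(\eta)^{\dim H}$. For
such $u$ we have $\omega(u)\le2$ and $\widehat f(\xi)\widehat\psi((hu)^T\xi)=1$,
so that $\|\cW_\psi f(\cdot,hu)\|_1\ge|\det hu|^{1/2}$. Thus (c) implies
\[
 |\det h|^{-1/2}\omega(h)^NA(\eta)^{\dim H}\preceq(A(\xi)A(\eta))^{-t}~.
\]
Multiply this by the same inequality for $(h^{-1},\eta)$ in place of $(h,\xi)$.
The result is $\omega(h)^{2N}\preceq(A(\xi)A(\eta))^{-2t-\dim H}$, which is (a)
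with the stated exponent.
\end{proof}

For $p=q=1$ and $s=0$ we may take $m=d+1$ and $\kappa=N+3d^2$. If $H$ is
noncompact, all exponents are at most $2$ by (\ref{eq:moderate}). We obtain:

\begin{corollary}\label{cor:order}
Let $H$ be noncompact and act temperately, and let $\theta_0$ be the supremum of
the exponents. The least order $t(N)$ for which (\ref{eq:main}) holds in
$\rL^1_{\omega^N}$, $N>0$, satisfies
\[
 \frac N{\theta_0}-\frac{\dim H}2\le t(N)\le\frac{N+3d^2}{\theta_0}+d+2~.
\]
\end{corollary}

\begin{remark}\rm
If $H$ is integrably admissible and temperate on its frequency support, we can
take an admissible $\psi$ with $\widehat\psi\in C_c^\infty(\cO)$. Then
(\ref{eq:main}) bounds the norm of $f$ in the coorbit spaces of \cite{FuVV} by
$|\widehat f|_{t,t}$.
\end{remark}

\section{Two-sided estimates for compactly supported functions}\label{sec:two}

Let $0\ne f\in C_c^\infty(\R^d)$. Write $\widehat f=\sum_{j\ge0}P_j$, where $P_j$
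is the homogeneous Taylor term of degree $j$. It encodes the moments of $f$ of
order $j$. By Hilbert's basis theorem there is a least $n$ such that all $P_j$ lie
in the ideal of $\mathbb C[\xi]$ generated by $P_0,\dots,P_n$. We define
\[
 \cM_f(h)=\max_{j\le n}\,\sup_{\xi\in E_h}|P_j(\xi)|>0~,\qquad
 E_h=\{\xi:|\xi|^2+|h^T\xi|^2\le1\}~.
\]
The maps $T_h$ and $S_h$ send the closed unit ball onto $E_h$ and
$h^TE_h=E_{h^{-1}}$, respectively.

We need Malgrange's theorem \cite[Ch.~VI, \S1]{Ma}: finitely many real-analytic
maps generate a closed $C^\infty$-submodule of $C^\infty(\R^d,\R^k)$. In
particular, $\mathcal I=\sum_{j\le n}P_j\,C^\infty(\R^d,\mathbb C)$ is closed.

\begin{lemma}\label{lem:div}
For every $k\in\mathbb N$ we can write $\widehat f=\sum_{j\le n}P_jG_j$ with
smooth $G_j$ such that $\partial^\alpha G_j(\xi)=O((1+|\xi|)^{-k})$ for all
$\alpha$.
\end{lemma}
\begin{proof}
Let $\varphi_0$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for
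$|\xi|\ge2$. Let $\varphi_l=\varphi_0(2^{-l}\cdot)-\varphi_0(2^{1-l}\cdot)$ for
$l\ge1$. The series $\widehat f(2^l\cdot)=\sum_j2^{lj}P_j$ converges in
$C^\infty$, so $F_l=2^{lk}(\varphi_l\widehat f)(2^l\cdot)$ belongs to
$\mathcal I$. Since $\widehat f$ is a Schwartz function, $F_l\to0$ in $C^\infty$.
By the open mapping theorem, $F_l=\sum_{j\le n}P_jG_{j,l}$ with $G_{j,l}\to0$ in
$C^\infty$. After multiplication by a fixed cutoff, $G_{j,l}$ is supported in
$\{|\xi|\le3\}$. Put
\[
 G_j(\xi)=\sum_{l\ge0}2^{-l(k+j)}G_{j,l}(2^{-l}\xi)~.
\]
Then $\sum_jP_jG_j=\sum_l\varphi_l\widehat f=\widehat f$ by homogeneity. The decay
holds because only terms with $3\cdot2^l\ge|\xi|$ contribute at $\xi$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $f,\psi\in C_c^\infty(\R^d)$ be nonzero, $0<p\le\infty$ and $s\ge0$. Then,
uniformly in $h\in{\rm GL}(d,\R)$,
\[
 \|\cW_\psi f(\cdot,h)\|_{\rL^p_s}\asymp
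 |\det h|^{1/2}J(h)^{1/p-1}(1+\|h\|)^s\,\cM_f(h)\,\cM_\psi(h^{-1})~.
\]
\end{theorem}
\begin{proof}
Let $F_h=\widehat f\circ T_h/\cM_f(h)$ and
$\Psi_h=\widehat\psi\circ S_h/\cM_\psi(h^{-1})$. The polynomials
$P_j\circ T_h/\cM_f(h)$, $j\le n$, are bounded by $1$ on the unit ball, so their
coefficients are bounded. Since $\|T_h\|\le1$, Lemma \ref{lem:div} gives, for all
$\alpha$ and $k$,
\[
 |\partial^\alpha F_h(\zeta)|\le C_{\alpha,k}(1+|\zeta|)^n(1+|T_h\zeta|)^{-k}~.
\]
The analogous bound holds for $\Psi_h$, with $S_h$. Thus $(F_h)$ and $(\Psi_h)$
are relatively compact in $C^\infty$. By (\ref{eq:TS}), the products
$F_h\overline{\Psi_h}$ form a bounded subset of $\mathcal S(\R^d)$. Its closure
$\mathcal K$ is therefore compact.

We claim that $0\notin\mathcal K$. By the definition of $\cM_f$, one of the Taylor
terms of $F_h$ of degree at most $n$ has supremum $1$ on the unit ball. So every
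limit of functions $F_h$ has a nonzero Taylor series at $0$, and the same holds
for $\Psi_h$. A product of nonzero formal power series is nonzero, and the claim
follows.

If $e$ is a unit eigenvector for the largest eigenvalue of $T_h^{-1}$, then
\[
 \|T_h^{-1}\|\,|\langle y,e\rangle|\le1+|T_h^{-1}y|\le\|T_h^{-1}\|(1+|y|)~.
\]
The quantities $\||\langle\cdot,e\rangle|^s\Phi^\vee\|_p$ and
$\|\Phi^\vee\|_{\rL^p_s}$ are continuous and positive on the compact set of pairs
$(\Phi,e)\in\mathcal K\times S^{d-1}$. Since
$\Phi_h\in\cM_f(h)\cM_\psi(h^{-1})\mathcal K$, the theorem follows from
(\ref{eq:normal}).
\end{proof}

\begin{corollary}\label{cor:exact}
Let $H$ be closed, $0<p,q\le\infty$, and $v(x,h)=(1+|x|)^sw(h)$ with $s\ge0$ and
any measurable $w>0$. For nonzero $f,\psi\in C_c^\infty(\R^d)$, we have
$\cW_\psi f\in\rL^{p,q}_v$ if and only if
$h\mapsto\Lambda(h)w(h)\cM_f(h)\cM_\psi(h^{-1})$ is in $\rL^q(H)$.
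\end{corollary}

\section{Existence of compactly supported wavelets}\label{sec:cpt}

A subset of $\R^d$ is {\bf Zariski open} if it equals $\{P\ne0\}$ for a real
polynomial $P$. Arbitrary unions of such sets are Zariski open. We call a set or
map {\bf definable} if it is definable in the real field expanded by all power
functions $x\mapsto x^r$, $r\in\R$. This class contains the semialgebraic sets and
is closed under first-order constructions, such as projections and suprema. By a
theorem of Miller \cite{Mi}, definable functions of one variable grow at most
polynomially at infinity. This gives inequalities of \L ojasiewicz type.

\begin{lemma}\label{lem:loj}
Let $\cO$ be open and semialgebraic.
\begin{enumerate}
\item[(a)] If $F:\cO\to\R^+$ is definable and bounded on compact sets, then
$F\preceq A^{-k}$ for some $k$.
\item[(b)] A definable closed matrix group that acts properly on $\cO$ acts
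temperately.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $r\mapsto\sup\{F(\xi):A(\xi)\ge1/r\}$ and
$r\mapsto\sup\{\omega(g):A(\xi)A(g\xi)\ge1/r\mbox{ for some }\xi\}$, with $g$ in
the group, are finite, nondecreasing and definable.
\end{proof}

Fix $\phi_0\in C_c^\infty(\R^d)$ with $\widehat{\phi_0}>0$ everywhere. For
instance, multiply the autocorrelation of a nonzero test function by a Gaussian.

\begin{lemma}\label{lem:smooth}
Let $r\in\{1,2\}$, $0<p<r$ and $\epsilon=(r-p)/2$. Let $\psi_1\ne0$ be bounded and
compactly supported, with $\cW_{\psi_1}\psi_1\in\rL^p(G)$. Then
$\psi=\psi_1*\phi_0\in C_c^\infty(\R^d)$ is nonzero, and
$|\cW_\psi\psi|^r\omega^\epsilon\in\rL^1(G)$.
\end{lemma}
\begin{proof}
Choose $\varphi\in C_c^\infty$ with $|\psi_1|\le\varphi$. If $\sigma_i$ are the
singular values of $h$, Theorem \ref{thm:two} gives
\[
 |\cW_{\psi_1}\psi_1(x,h)|\le\cW_\varphi\varphi(x,h)\preceq\frac{|\det h|^{1/2}}{J(h)}
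 =\prod_i\Big(\frac{\sigma_i}{1+\sigma_i^2}\Big)^{1/2}\le\omega(h)^{-1/2}~.
\]
Hence $|\cW_{\psi_1}\psi_1|^r\omega^\epsilon\preceq|\cW_{\psi_1}\psi_1|^p$.
Finally, $\cW_\psi\psi(\cdot,h)$ is the convolution of
$\cW_{\psi_1}\psi_1(\cdot,h)$ with a function of $\rL^1$-norm at most
$\|\phi_0\|_1^2$.
\end{proof}

To pass from integrals over $H$ to pointwise bounds we use the following fact. If
$P$ is a polynomial, $U\subset H$ is open and relatively compact, and $u_0\in U$,
then
\begin{equation}\label{eq:eval}
 |P(u_0^T\eta)|\preceq\int_U|P(u^T\eta)|\,du\qquad(\eta\in\R^d)~.
\end{equation}
Indeed, the functions $u\mapsto P(u^T\eta)$ lie in one finite-dimensional space of
continuous functions on $U$.

\begin{lemma}\label{lem:nec}
Let $0\ne\psi\in C_c^\infty(\R^d)$ and $\cW_\psi\psi\in\rL^1_{\omega^\epsilon}$
for some $\epsilon>0$. Then $H$ acts temperately on an invariant Zariski open set
that contains $\{\widehat\psi\ne0\}$.
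\end{lemma}
\begin{proof}
Let $P_0,\dots,P_n$ be the Taylor terms that define $\cM_\psi$. By Corollary
\ref{cor:exact}, the function
$|\det h|^{-1/2}\omega(h)^\epsilon\cM_\psi(h)\cM_\psi(h^{-1})$ is integrable. Fix a
relatively compact open neighborhood $U$ of $I$ in $H$. For $u\in U$ we have
$E_h\subset CE_{hu}$, and thus
\[
 |P_i(\xi)P_j(u^Th^T\xi)|\preceq\cM_\psi(hu)\cM_\psi((hu)^{-1})\qquad(\xi\in E_h,~i,j\le n)~.
\]
Integrating over $U$ and using (\ref{eq:eval}), we find that
$|\det h|^{-1/2}\omega(h)^\epsilon|P_i(\xi)P_j(h^T\xi)|$ is bounded for $h\in H$
and $\xi\in E_h$. Apply this also to $(h^{-1},h^T\xi,j,i)$ and take the geometric
mean. The determinant cancels, and homogeneity gives
\[
 |P_i(\xi)P_j(h^T\xi)|\preceq\omega(h)^{-\epsilon}(1+|\xi|)^{2n}(1+|h^T\xi|)^{2n}
 \qquad(\xi\in\R^d,~h\in H)~.
\]
This persists if $P_i,P_j$ are replaced by $P_i\circ h_1^T$, $P_j\circ h_2^T$ with
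fixed $h_1,h_2\in H$. Among all such translates choose a basis $Q_1,\dots,Q_r$ of
their span, and put $Q=\sum|Q_i|$. The set $\cO=\{Q>0\}$ is Zariski open and
invariant. Outside $\cO$ all Taylor terms of $\widehat\psi$ vanish, and so does
$\widehat\psi$. Lemma \ref{lem:loj}(a) gives $Q\succeq A^k$. Therefore
$(A(\xi)A(h^T\xi))^{k+2n}\preceq\omega(h)^{-\epsilon}$.
\end{proof}

\begin{theorem}\label{thm:cpt}
For any closed $H<{\rm GL}(d,\R)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ acts temperately on some nonempty invariant Zariski open set.
\item[(b)] For all $0<p,q\le\infty$ and all polynomially bounded $v$ there is a
nonzero $\psi\in C_c^\infty(\R^d)$ with $\cW_\psi\psi\in\rL^{p,q}_v$.
\item[(c)] There is a bounded, compactly supported $\psi\ne0$ with
$\cW_\psi\psi\in\rL^p(G)$ for some $p<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If the set in (a) is $\cO=\{P\ne0\}$, let $\widehat\psi=P^t\widehat{\phi_0}$, as in
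\cite{Fu15}. Then $\psi\in C_c^\infty$ has vanishing moments in $\cO^c$ of order
$t$, and Theorem \ref{thm:central} gives (b). Clearly (b) implies (c). Lemmas
\ref{lem:smooth} and \ref{lem:nec} show that (c) implies (a).
\end{proof}

Without irreducibility, such a $\psi$ need not allow stable reconstruction. We say
that $\psi$ {\bf generates a continuous frame} if
$\|\cW_\psi f\|_{\rL^2(G)}\asymp\|f\|_2$. By Plancherel's theorem, this means that
the $H^T$-invariant function $C_\psi(\xi)=\int_H|\widehat\psi(h^T\xi)|^2dh$
satisfies $C_\psi\asymp1$ almost everywhere.

\begin{corollary}\label{cor:frame}
For any closed $H$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is integrably admissible, with a Zariski open frequency support on
which it acts temperately.
\item[(b)] For every polynomially bounded $v$ there is $\psi\in C_c^\infty(\R^d)$
that generates a continuous frame and satisfies $\cW_\psi\psi\in\rL^1_v$.
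\end{enumerate}
\end{corollary}
\begin{proof}
Assume (a), and take $\widehat\psi=P^t\widehat{\phi_0}$ with $t$ large. By
(\ref{eq:envelope}), temperateness and Lemma \ref{lem:vol}, the integral $C_\psi$
converges locally uniformly on $\cO$. So $C_\psi$ is continuous, positive and
invariant there, and cocompactness gives $C_\psi\asymp1$.

Assume (b), take $v=\omega^d$, and let $\cO$ be given by Lemma \ref{lem:nec}. The
function $\sigma(h)=\sup_\xi|\widehat\psi(\xi)\widehat\psi(h^T\xi)|$ is at most
$|\det h|^{-1/2}\|\cW_\psi\psi(\cdot,h)\|_1$, hence integrable. Let
$a(\xi)=\sup_h|\widehat\psi(h^T\xi)|$. Evaluating $C_\psi$ at a point of the orbit
where $|\widehat\psi|\ge a(\xi)/2$, we get
\[
 C_\psi(\xi)\le\int_H\min\big(a(\xi)^2,2\sigma(h)\big)\,dh~.
\]
By dominated convergence there is $a_0>0$ with $a>a_0$ almost everywhere. The set
$K=\{|\widehat\psi|\ge a_0\}\subset\cO$ is compact. Now $H^TK$ is conull, and it
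is closed in $\cO$ by properness. So $H^TK=\cO$.
\end{proof}

\section{Algebraic criteria for temperate actions}\label{sec:alg}

\subsection{Groups with finitely many components}

In this subsection $H$ has finitely many connected components. Let $\Gamma$ be the
identity component of $H^T$, with Lie algebra $\mathfrak g$. Every real matrix $X$
is the sum of commuting elliptic, hyperbolic and nilpotent parts. The kernel
$E^c(X)$ of the hyperbolic part is the real sum of the generalized eigenspaces for
the eigenvalues in $i\R$.

\begin{definition}
The {\bf exceptional set} $\cE(H)$ is the union of the spaces $E^c(X)$, over all
$X\in\mathfrak g$ that have an eigenvalue outside $i\R$.
\end{definition}

We shall compare $\Gamma$ with a definable group $\Gamma^\flat$. Let $L$ be the
identity component, in the usual topology, of the real Zariski closure of
$\Gamma$. We use the following standard facts \cite{Bo,Mo56}. The Lie algebra
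$\mathfrak l$ contains the three parts of each of its elements, and
$[\mathfrak l,\mathfrak l]\subset\mathfrak g$. We have $L=R\rtimes M$, with $R$ the
unipotent radical and $M$ reductive. Every semisimple element of $\mathfrak l$ is
$R$-conjugate to one in $\mathfrak m$. The center of $\mathfrak m$ is
$\mathfrak t\oplus\mathfrak a$, with $\mathfrak t$ elliptic and $\mathfrak a$
hyperbolic, and $\mathbb T=\exp\mathfrak t$ is compact. Finally
$M=M_1\times\exp\mathfrak a$, where $M_1$ is connected with Lie algebra
$[\mathfrak m,\mathfrak m]+\mathfrak t$. All these subgroups of $L$ are
semialgebraic.

Let $\chi:L\to\mathfrak a$ be the homomorphism with kernel $RM_1$ and
$\chi(e^w)=w$. Since $g\mapsto e^{\chi(g)}$ is continuous and semialgebraic,
\begin{equation}\label{eq:chi}
 |\chi(g)|\preceq1+\log\omega(g)~.
\end{equation}
In particular $d\chi$ vanishes on elliptic and on nilpotent elements. Define
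\[
 W=\chi(\Gamma),\qquad\tG=\mathbb T\Gamma,\qquad\Gamma_1=\tG\cap\ker\chi,\qquad
 \Gamma^\flat=\Gamma_1\exp W~.
\]
Here $W$ is a vector space. The three groups are closed and contain $[L,L]$, so
they are normal in $L$. The group $\Gamma_1$ is connected, because
$\tG/\Gamma_1\cong W$ is simply connected. It contains $M_1$, so
$\Gamma_1=(\Gamma_1\cap R)\rtimes M_1$, with $\Gamma_1\cap R$ connected and
unipotent. Hence $\Gamma_1$ is semialgebraic, and $L/\Gamma_1$ is a vector group.
In a suitable basis $\exp W$ is a diagonal group parametrized by products of real
powers. Thus $\Gamma^\flat$ is definable.

Let $\mathfrak u$ be the centralizer of $\mathfrak m$ in the Lie algebra
$\mathfrak r$ of $R$. Complete reducibility gives
$\mathfrak r=\mathfrak u+[\mathfrak m,\mathfrak r]$, so
$\mathfrak l=[\mathfrak l,\mathfrak l]+\mathfrak t+\mathfrak a+\mathfrak u$. Hence
there is a linear map $\nu:W\to\mathfrak u$ with
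$w+\nu(w)\in\mathfrak g+\mathfrak t$, and
\begin{equation}\label{eq:param}
 \tG=\{g_1e^we^{\nu(w)}:g_1\in\Gamma_1,~w\in W\}~.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\cO$ be open, semialgebraic and $L$-invariant. If $\Gamma^\flat$ acts properly
on $\cO$, then $\Gamma$ acts temperately on $\cO$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:loj}(b), $\Gamma^\flat$ acts temperately, with some exponent
$\theta$. By (\ref{eq:param}), each $g\in\Gamma$ equals $g^\flat u$ with
$g^\flat\in\Gamma^\flat$ and $u=e^{\nu(\chi(g))}$. Since $\nu$ takes nilpotent
values, (\ref{eq:chi}) gives $\omega(u)\preceq(1+\log\omega(g))^d$. By
(\ref{eq:moderate}),
\[
 A(\xi)A(g\xi)\le\omega(u)^2A(u\xi)A(g^\flat u\xi)\preceq\omega(u)^{2+\theta}\omega(g)^{-\theta}
 \preceq\omega(g)^{-\theta/2}~.\qedhere
\]
\end{proof}

Stabilizers are indicated by a subscript. The group $L_\xi$ has finitely many
components, so its image in a vector group is a subspace. In particular
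$\chi(L_\xi)=d\chi(\mathfrak l_\xi)$.

\begin{lemma}\label{lem:exc}
If $\xi\notin\cE(H)$, then $\chi(L_\xi)\cap W=\{0\}$.
\end{lemma}
\begin{proof}
Suppose $Y\in\mathfrak l_\xi$ and $0\ne w=d\chi(Y)\in W$. The hyperbolic part of $Y$
has the same properties, so let $Y$ be hyperbolic. The set $\cE(H)$ is
$L$-invariant, because $L$ normalizes $\mathfrak g$. We may therefore conjugate
and assume $Y\in\mathfrak m$. Then $Y-w\in[\mathfrak m,\mathfrak m]+\mathfrak t$,
and so $X=Y+\tau+\nu(w)\in\mathfrak g$ for some $\tau\in\mathfrak t$. The three
summands commute. Thus $X$ has hyperbolic part $Y\ne0$, and
$\xi\in\ker Y=E^c(X)\subset\cE(H)$.
\end{proof}

Following \cite{LWWW}, we say that $\xi$ has a {\bf compact
$\varepsilon$-stabilizer} if $\{h\in H:|h^T\xi-\xi|\le\varepsilon\}$ is compact for
some $\varepsilon>0$.

\begin{theorem}\label{thm:generic}
If $H$ has finitely many components, then conditions (a)--(c) of Theorem
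\ref{thm:cpt} are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] There is a bounded, compactly supported $\psi\ne0$ with
$\cW_\psi\psi\in\rL^p(G)$ for some $p<2$.
\item[(e)] Almost every $\xi\in\R^d$ has a compact $\varepsilon$-stabilizer and
lies outside $\cE(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (c) implies (d).

{\em (d) implies (e).} By Lemma \ref{lem:smooth} we may assume
$\psi\in C_c^\infty$ and $|\cW_\psi\psi|^2\omega^\epsilon\in\rL^1(G)$. Let $P$ be
the first nonzero Taylor term of $\widehat\psi$. The volume of $E_h$ is
proportional to $J(h)^{-1}$, so Theorem \ref{thm:two} gives
\[
 \int_H\omega(h)^\epsilon\int_{E_h}|P(\xi)P(h^T\xi)|^2\,d\xi\,dh<\infty~.
\]
Carry out the radial integration and apply Fubini's theorem. With
$k=4\deg P+d$, we find that almost every $\xi$ satisfies $P(\xi)\ne0$ and
\[
 \int_H\omega(h)^\epsilon|P(h^T\xi)|^2(1+|h^T\xi|)^{-k}\,dh<\infty~.
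\]
Fix such a $\xi$. Let $\mathcal V$ be the finite-dimensional span of the
polynomials $P\circ h^T$, with any norm. Apply (\ref{eq:eval}) to a basis of such
translates, and restrict the last integral to $hU$. This yields
\begin{equation}\label{eq:Q}
 |Q(g\xi)|^2\le C_\xi\|Q\|^2(1+|g\xi|)^k\,\omega(g)^{-\epsilon}\qquad(Q\in\mathcal V,~g\in H^T)~.
\end{equation}
The choice $Q=P$ shows that $\xi$ has a compact $\varepsilon$-stabilizer.

Suppose $\xi\in E^c(X)$, where $X=Y+Z\in\mathfrak g$ has hyperbolic part $Y\ne0$.
Then $e^{tX}\xi=e^{tZ}\xi$, and $e^{tZ}\in L$ grows polynomially. By Zariski
density $\mathcal V$ is $L$-invariant. So we may take $Q=P\circ e^{-tZ}$ and
$g=e^{tX}$ in (\ref{eq:Q}). The left side equals $|P(\xi)|^2>0$. The right side
tends to $0$ as $t\to\infty$, since $\omega(e^{tX})$ grows exponentially. Hence
$\xi\notin\cE(H)$.

{\em (e) implies (a).} First, if $\xi$ has a compact $\varepsilon$-stabilizer, then
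$\tG_\xi$ is compact. Otherwise there are $s_n\in\tG_\xi$ with $s_n\to\infty$ and
$s_n\in k_n\Gamma$, where $(k_n)$ converges in $\mathbb T$. For $m,n$ large,
$k_mk_n^{-1}s_ns_m^{-1}\in\Gamma$ moves $\xi$ by less than $\varepsilon$. For fixed
$m$ these elements tend to infinity, a contradiction. Together with Lemma
\ref{lem:exc}, this shows that the $L$-invariant semialgebraic set
\[
 \Omega=\{\xi:(\Gamma_1)_\xi\mbox{ is compact and }d\chi(\mathfrak l_\xi)\cap W=\{0\}\}
\]
is conull.

For $\xi\in\Omega$ let $c_1(\xi)$ be the maximum of $\omega$ on $(\Gamma_1)_\xi$.
Let $c_2(\xi)\ge0$ be the least constant with
$|w|\le c_2(\xi)\,\dist(w,d\chi(\mathfrak l_\xi))$ for all $w\in W$. A
semialgebraic equivalence relation has a semialgebraic choice of representatives
\cite[Ch.~6]{vdD}. So there are semialgebraic maps $b_1:\Omega\to\Gamma_1$ and
$b_2:\Omega\to L$ such that $b_1(\xi)^{-1}\xi$ depends only on $\Gamma_1\xi$, and
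$b_2(\xi)^{-1}\xi$ only on $L\xi$. Then $b_i(\xi)b_i(g\xi)^{-1}g$ fixes $\xi$, for
$g\in\Gamma_1$ if $i=1$ and for $g\in L$ if $i=2$. Consequently
\begin{align}
 \omega(g)&\le c_1(\xi)\,\omega(b_1(\xi))\,\omega(b_1(g\xi))&&(g\in\Gamma_1),\label{eq:b1}\\
 |\chi(g)|&\le c_2(\xi)\big(|\chi(b_2(\xi))|+|\chi(b_2(g\xi))|\big)&&(g\in\Gamma^\flat).\label{eq:b2}
\end{align}
Semialgebraic maps are continuous off a semialgebraic null set, and such a set
lies in a proper algebraic set. So $b_1,b_2,c_1,c_2$ are continuous on some
nonempty set $\cU=\{P_*\ne0\}\subset\Omega$, with $P_*$ a polynomial. Let
$\cO=L\cU$, which is Zariski open.

Say that a group {\em links} $(\xi,\eta)$ if it contains a sequence $g_n\to\infty$
with $g_n\xi_n\to\eta$ for some $\xi_n\to\xi$. Properness on $\cO$ means that no
pair in $\cO^2$ is linked. A normal subgroup of $L$ that links
$(\xi,\eta)\in\cO^2$ also links $(l\xi,l\eta)$ for all $l\in L$. One of these pairs
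lies in $\cU^2$, since $P_*(l\xi)$ and $P_*(l\eta)$ are nonzero analytic functions
on the connected group $L$. It therefore suffices to test pairs in $\cU^2$.

By (\ref{eq:b1}), $\Gamma_1$ acts properly on $\cO$. Suppose that the sequence
$g_ne^{w_n}\in\Gamma^\flat$, with $g_n\in\Gamma_1$, links $(\xi,\eta)\in\cU^2$. By
(\ref{eq:b2}) we may assume $w_n\to w$. Then $\Gamma_1$ links
$(e^w\xi,\eta)\in\cO^2$, which is impossible. So $\Gamma^\flat$ acts properly, and
$\Gamma$ acts temperately on $\cO$ by Lemma \ref{lem:flat}. The finite
intersection $\bigcap_{h\in H}h^T\cO$ now satisfies (a).
\end{proof}

The proof just given was free to shrink $\cO$. For a prescribed frequency support
we use an ergodic argument instead.

\begin{theorem}\label{thm:cocompact}
Let $H$ have finitely many components and be integrably admissible with frequency
support $\cO$. Then $H$ acts temperately on $\cO$ if and only if
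$\cO\cap\cE(H)=\emptyset$.
\end{theorem}
\begin{proof}
Write $\cO=\Gamma K$, with $K$ a finite union of closed balls. For $l\in L$ near $I$
we have $l\cO=\Gamma lK\subset\cO$. Hence $\cO=LK$ is $L$-invariant and
semialgebraic.

Let $\xi\in\cO\cap E^c(X)$, where $X=Y+Z\in\mathfrak g$ has hyperbolic part
$Y\ne0$. By (\ref{eq:moderate}), $A(e^{tX}\xi)=A(e^{tZ}\xi)$ decays at most
polynomially, while $\omega(e^{tX})$ grows exponentially. So the action is not
temperate.

Now assume $\cO\cap\cE(H)=\emptyset$. The group $\tG$ acts properly on $\cO$, and
$L$ acts on the compact metrizable quotient $\mathcal Y=\tG\backslash\cO$. Choose
$0\le\varphi\in C_c(\cO)$ with $\int_{\tG}\varphi(g^{-1}\xi)\,dg=1$ on $\cO$. The
continuous function $\beta(\xi)=\int_{\tG}\chi(g)\varphi(g^{-1}\xi)\,dg$ satisfies
\[
 \beta(g\xi)=\beta(\xi)+\chi(g)\qquad(g\in\tG)~.
\]
For $l\in L$, the function $c_l(\xi)=\beta(l\xi)-\beta(\xi)$ descends to
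$\mathcal Y$. Put $\lambda(l)=\sup|c_l|$. Then $\lambda$ is subadditive, is bounded
on compact sets, and vanishes on $\Gamma_1$. So it is a function on $L/\Gamma_1$.

Let $u\in R$. We claim that $c_u$ vanishes at every $u$-recurrent point $\tG\xi$ of
$\mathcal Y$. Recurrence means that $g_ju^{n_j}\xi\to\xi$, with $g_j\in\tG$ and
$n_j\to\infty$. Orbits of semialgebraic groups are locally closed, so $L\xi$ is
homeomorphic to $L/L_\xi$. Therefore $g_ju^{n_j}\in l_jL_\xi$ with $l_j\to I$. In
the vector group $L/\Gamma_1$, the image of $\tG L_\xi$ is a subspace, and the
distance from the image of $u^{n_j}$ to this subspace tends to $0$. So the image
of $u$ lies in it, that is, $u=gs$ with $g\in\tG$ and $s\in L_\xi$. Since
$\chi(u)=0$, we have $\chi(g)=-\chi(s)\in W\cap\chi(L_\xi)$. Lemma \ref{lem:exc}
now gives $c_u(\xi)=\chi(g)=0$, as claimed.

By Poincar\'e recurrence, $c_u$ has integral zero for every $u$-invariant
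probability measure on $\mathcal Y$. Weak limits of averages over orbit segments
of growing length are invariant. So the averages
$\frac1n\sum_{j<n}c_u\circ u^j=\frac1nc_{u^n}$ tend to $0$ uniformly, that is,
$\lambda(u^n)=o(n)$. Apply this to $u=e^{\pm\nu(w_i)}$, for a basis $(w_i)$ of $W$.
Subadditivity and local boundedness on $L/\Gamma_1$ give
$\lambda(e^{-\nu(w)})=o(|w|)$ as $w\to\infty$.

For $g=g_1e^w\in\Gamma^\flat$ we have $ge^{\nu(w)}\in\tG$, and so
\[
 |\beta(g\xi)-\beta(\xi)-w|\le\lambda(e^{-\nu(w)})=o(|w|)~.
\]
If $\xi$ and $g\xi$ stay in a compact subset of $\cO$, then $w$ is bounded. Then
$g_1$ stays in a compact set too, since $\Gamma_1\subset\tG$ acts properly. Thus
$\Gamma^\flat$ acts properly, and Lemma \ref{lem:flat} finishes the proof.
\end{proof}

\subsection{Completely reducible groups}

We now allow infinitely many components. The descent in the next proof is the idea
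of Kassel and Tholozan \cite{KaTh}, who work on a homogeneous space of $L$. Here
$L$ need not be transitive on $\cO$.

\begin{theorem}\label{thm:red}
Let $H$ be integrably admissible with frequency support $\cO$. Assume that $H^T$
lies in a real algebraic group $L$ which preserves $\cO$ and acts completely
reducibly on $\R^d$. Then $H$ acts temperately on $\cO$. In particular this holds
if $\cO=\R^d\setminus\{0\}$, or if $H$ acts completely reducibly and $\cO$ is
Zariski open.
\end{theorem}
\begin{proof}
For the special cases take $L={\rm GL}(d,\R)$ and the Zariski closure of $H^T$,
respectively. In general, a change of coordinates makes $L$ closed under
transposition \cite{Mo55}. Replace $L$ by its identity component and $H^T$ by the
finite index subgroup $\Gamma=H^T\cap L$. Let $\mathsf K=L\cap{\rm O}(d)$, and let
$\mathfrak a$ now be a maximal abelian space of symmetric matrices in
$\mathfrak l$, with the Hilbert--Schmidt norm. The Cartan projection
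$\mu:L\to\mathfrak a$ satisfies $g\in\mathsf Ke^{\mu(g)}\mathsf K$,
$|\mu(g)|\asymp\log\omega(g)$, and, by \cite{Ka},
\begin{equation}\label{eq:cartan}
 |\mu(g_1gg_2)-\mu(g)|\le|\mu(g_1)|+|\mu(g_2)|~.
\end{equation}
Choose a compact, semialgebraic, $\mathsf K$-invariant $K\subset\cO$ whose interior
meets every $\Gamma$-orbit in $\cO$. Then $\cO=LK$ is semialgebraic. Define
\begin{align*}
 S&=\{g\in L:gK\cap K\ne\emptyset\},&\delta(g)&=\dist(\mu(g),\mu(S)),\\
 K'&=\{g\zeta:|\mu(g)|\le1,~\zeta\in K\},&F&=\{f\in\Gamma:fK\cap K'\ne\emptyset\}.
\end{align*}
The set $S=\mathsf KS\mathsf K$ is closed, and $F$ is compact by properness.

Let $\gamma\in\Gamma$. Write $\gamma=k_1e^{X+\sigma}k_2$ with $k_i\in\mathsf K$ and
$X,\sigma\in\mathfrak a$, where $e^\sigma\in S$ and $|X|=\delta(\gamma)$. Pick
$\zeta\in K$ with $e^\sigma\zeta\in K$. If $|X|\le1$, then
$\gamma k_2^{-1}\zeta\in K'$, so $\gamma\in F$. Otherwise let $X'=X/|X|$. The point
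$k_2^{-1}e^{-X'}\zeta\in K'$ equals $f\zeta'$ for some $f\in F$ and $\zeta'\in K$.
Then $\gamma f\zeta'=k_1e^{X-X'}e^\sigma\zeta$, so $e^{X'-X}k_1^{-1}\gamma f\in S$.
By (\ref{eq:cartan}), $\delta(\gamma f)\le\delta(\gamma)-1$. By induction, $\gamma$
is a product of at most $1+\delta(\gamma)$ elements of $F\cup F^{-1}$. Hence
\[
 \log\omega(\gamma)\preceq1+\delta(\gamma)~.
\]

The function $\xi\mapsto\min\{\omega(g):g\in L,~\xi\in gK\}$ is semialgebraic and
locally bounded on $\cO$. By Lemma \ref{lem:loj}(a) we can write $\xi\in g_1K$ and
$\gamma\xi\in g_2K$ with
$\omega(g_1)\omega(g_2)\preceq(A(\xi)A(\gamma\xi))^{-k}$. Since
$g_2^{-1}\gamma g_1\in S$, inequality (\ref{eq:cartan}) yields
\[
 \delta(\gamma)\preceq1-\log\big(A(\xi)A(\gamma\xi)\big)~.
\]
The last two displays give the theorem.
\end{proof}

\begin{corollary}
If $H$ has finitely many components, the compactly supported frames of Corollary
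\ref{cor:frame}(b) exist if and only if $H$ has a Zariski open frequency support
disjoint from $\cE(H)$. If $H$ acts completely reducibly, they exist if and only if
$H$ has a Zariski open frequency support.
\end{corollary}

\section{Examples and optimality of the exponents}\label{sec:ex}

\subsection{The endpoint $p=2$}
Let $H<{\rm GL}(3,\R)$ be given by
\[
 h^T\xi=a\,(\xi_1,~e^t\xi_2+b\xi_1,~\xi_3+t\xi_1)~,\qquad a\ne0,~~b,t\in\R~.
\]
It acts simply transitively on $\cO=\{\xi_1\ne0\}$, and it belongs to the family
excluded in \cite[Theorem 2.1(c)]{CuFuOu}. The element
$X\xi=(0,\xi_2+b\xi_1,\xi_1)$ of $\mathfrak g$ has the eigenvalue $1$, and
$E^c(X)=\{\xi_2+b\xi_1=0\}$. Thus $\cE(H)\supset\cO$. By Theorem
\ref{thm:generic}, no bounded, compactly supported $\psi\ne0$ has
$\cW_\psi\psi\in\rL^p(G)$ with $p<2$. On the other hand, $H$ has compactly
supported admissible vectors \cite[Theorem 2.1(b)]{CuFuOu}. They remain admissible
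after convolution with $\phi_0$. So $p=2$ cannot be allowed in Theorem
\ref{thm:generic}(d).

\subsection{The endpoint $p=1$}
The next group is in the spirit of the proper, non-sharp actions in
\cite[\S10.1]{GuKa}. For $n\ge1$ let $u_n,u_{-n}\in\R^2$ be the unit vectors with
polar angles $2^{-n}$ and $2^{-n}+\pi/2$. For $n\ne0$ define
$\gamma_n\in{\rm SL}(2,\R)$ by $\gamma_nu_{\pm n}=e^{\pm4n^2}u_{\pm n}$, so that
$\gamma_{-n}=\gamma_n^{-1}$. Let $C_n$ be the set of $y\ne0$ such that $y/|y|$ is
within $2^{-|n|-3}$ of $\pm u_n$.

If $m\ne-n$, then $|\langle u_m,u_n\rangle|\ge2^{-\min(|m|,|n|)-2}$. So every
$y\in C_m$ satisfies $|\langle y,u_n\rangle|\ge2^{-|n|-3}|y|\ge e^{-3|n|}|y|$. It
follows that $\gamma_ny\in C_n$ and $|\gamma_ny|\ge e^{4n^2-3|n|}|y|$. For a reduced
word $\gamma=\gamma_{n_1}\cdots\gamma_{n_k}$ we obtain
\[
 \log\|\gamma\|\ge\sum_i(4n_i^2-3|n_i|)~.
\]
So the $\gamma_n$, $n\ge1$, freely generate a discrete group. Let $\tau$ be its
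homomorphism to $\R^+$ with $\tau(\gamma_n)=e^{4n^2-4n}$ for $n\ge1$. Let
$H^T<{\rm SL}(4,\R)$ be the discrete group of maps
\[
 (\xi,\eta)\mapsto(\tau(\gamma)\gamma\xi,~\tau(\gamma)^{-1}\gamma\eta)~,\qquad\xi,\eta\in\R^2~.
\]

Put $P(\xi,\eta)=\det(\xi,\eta)$ and $\widehat\psi=P\widehat{\phi_0}$. On $E_h$, the
components of $\xi$ and $\eta$ in the direction most expanded by $\gamma$ are at
most $\tau(\gamma)^{\mp1}/\|\gamma\|\le e^{-\sum|n_i|}$. Hence
$\cM_\psi(h^{\pm1})\preceq e^{-\sum|n_i|}$. As $\sum_{n\ne0}e^{-2|n|}<1$, Corollary
\ref{cor:exact} shows that $\cW_\psi\psi\in\rL^1(G)$.

Now let $\cO$ be nonempty, invariant and Zariski open. It is invariant under the
Zariski closure of $[H^T,H^T]$, which is the diagonal copy of ${\rm SL}(2,\R)$. So
it contains an ${\rm SL}(2,\R)$-orbit $\{P=c^2\}$ with $c>0$. The $n$-th generator
has norm at least $e^{4n^2}$, and it maps $c(-u_{-n},u_n)$ to
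$c(-e^{-4n}u_{-n},e^{4n}u_n)$. Both points arise from one fixed point of that orbit
by matrices in ${\rm SL}(2,\R)$ of norm at most $e^{4n}$. By (\ref{eq:moderate}),
$A\succeq e^{-8n}$ at both. Thus the action is not temperate, and $p=1$ cannot be
allowed in Theorem \ref{thm:cpt}(c).

\subsection{An abelian group with two frequency supports}
Abelian irreducibly admissible groups always have temperately embedded orbits
\cite{FuRT}. This does not extend to integrably admissible groups. Let
\[
 h^T\xi=(a\xi_1,~a(\xi_2+t\xi_1),~c\xi_3,~ce^t\xi_4)~,\qquad a,c>0,~~t\in\R~,
\]
and consider
\[
 \cO_1=\{\xi_1\ne0,~(\xi_3,\xi_4)\ne0\}~,\qquad\cO_2=\{(\xi_1,\xi_2)\ne0,~\xi_3\xi_4\ne0\}~.
\]
On $\cO_1$, the parameters $(a,t)$ act simply transitively on each half-plane
$\pm\xi_1>0$, and $c$ acts by scalars on the punctured $(\xi_3,\xi_4)$-plane. So
$\cO_1$ is a frequency support. The same holds for $\cO_2$, with $(c,t)$ acting on
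quadrants and $a$ by scalars. The elements of $\mathfrak g$ have three independent
real eigenvalues, on the blocks $(\xi_1,\xi_2)$, $\xi_3$ and $\xi_4$. Hence
$\cE(H)=\cO_2^c$. By Theorem \ref{thm:cocompact}, the estimates of Theorem
\ref{thm:central}(b) hold for $\cO_2$ and fail for $\cO_1$.

\subsection{Schottky groups}
Let $\Gamma_0<{\rm SL}(2,\R)$ be a Schottky group of rank two, and let
$H^T=\R^+\Gamma_0$. The limit set of $\Gamma_0$ is a Cantor set of lines, of
measure zero. The complement $\cO$ of the union of these lines is a frequency
support. Pick independent linear forms $\lambda_1,\lambda_2$ without zeros in
$\cO$. For $\xi\in\cO$, the form $\lambda_i\circ h^T$ has no zero in the open ball
of radius $A(\xi)$ about $\xi$. Therefore
\[
 \|\lambda_i\circ h^T\|\,A(\xi)\le|\lambda_i(h^T\xi)|\preceq A(h^T\xi)^{-1}~.
\]
Applying this to $h$ and $h^{-1}$, we see that the action is temperate with exponent
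$1$. So (\ref{eq:main}) holds, with vanishing moments on a fractal set.

By Zariski density of $\Gamma_0$, however, every nonempty invariant Zariski open set
contains $\R^2\setminus\{0\}$. There the eigenvectors of hyperbolic elements have
noncompact stabilizers in $H^T$. By Theorem \ref{thm:cpt}, no bounded, compactly
supported $\psi\ne0$ has $\cW_\psi\psi\in\rL^p(G)$ with $p<1$. For irreducibly
admissible groups this combination is impossible, since their open orbit is
Zariski open \cite{Fu15}.

\begin{thebibliography}{99}
\bibitem{Bo} A.~Borel, {\em Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{CuFuOu} B.~Currey, H.~F\"uhr, V.~Oussa, A classification of continuous wavelet transforms in dimension three, {\em Appl. Comput. Harmon. Anal.} 46 (2019); arXiv:1610.07739.
\bibitem{CuFuTa} B.~Currey, H.~F\"uhr, K.~Taylor, Integrable wavelet transforms with abelian dilation groups, {\em J. Lie Theory} 26 (2016), 567--595.
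\bibitem{vdD} L.~van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.
\bibitem{FeGr} H.~G.~Feichtinger, K.~Gr\"ochenig, Banach spaces related to integrable group representations and their atomic decompositions I, {\em J. Funct. Anal.} 86 (1989), 307--340.
\bibitem{Fu15} H.~F\"uhr, Coorbit spaces and wavelet coefficient decay over general dilation groups, {\em Trans. Amer. Math. Soc.} 367 (2015), 7373--7401.
\bibitem{Fu16} H.~F\"uhr, Vanishing moment conditions for wavelet atoms in higher dimensions, {\em Adv. Comput. Math.} 42 (2016); arXiv:1303.3135.
\bibitem{FuRT} H.~F\"uhr, R.~Raisi Tousi, Simplified vanishing moment criteria for wavelets over general dilation groups, with applications to abelian and shearlet dilation groups, {\em Appl. Comput. Harmon. Anal.} 43 (2017); arXiv:1407.0824.
\bibitem{FuVV} H.~F\"uhr, J.~T.~van Velthoven, Coorbit spaces associated to integrably admissible dilation groups, {\em J. Anal. Math.} 144 (2021); arXiv:1903.11528.
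\bibitem{GuKa} F.~Gu\'eritaud, F.~Kassel, Maximally stretched laminations on geometrically finite hyperbolic manifolds, {\em Geom. Topol.} 21 (2017), 693--840.
\bibitem{Ka} F.~Kassel, Proper actions on corank-one reductive homogeneous spaces, {\em J. Lie Theory} 18 (2008), 961--978.
\bibitem{KaKo} F.~Kassel, T.~Kobayashi, Poincar\'e series for non-Riemannian locally symmetric spaces, {\em Adv. Math.} 287 (2016), 123--236.
\bibitem{KaTh} F.~Kassel, N.~Tholozan, Sharpness of proper and cocompact actions on reductive homogeneous spaces, arXiv:2410.08179.
\bibitem{LWWW} R.~Laugesen, N.~Weaver, G.~Weiss, E.~Wilson, A characterization of the higher dimensional groups associated with continuous wavelets, {\em J. Geom. Anal.} 12 (2002), 89--102.
\bibitem{Ma} B.~Malgrange, {\em Ideals of Differentiable Functions}, Oxford Univ. Press, 1966.
\bibitem{Mi} C.~Miller, Expansions of the real field with power functions, {\em Ann. Pure Appl. Logic} 68 (1994), 79--94.
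\bibitem{Mo55} G.~D.~Mostow, Self-adjoint groups, {\em Ann. of Math.} 62 (1955), 44--55.
\bibitem{Mo56} G.~D.~Mostow, Fully reducible subgroups of algebraic groups, {\em Amer. J. Math.} 78 (1956), 200--221.
\bibitem{Vo} F.~Voigtlaender, Structured, compactly supported Banach frame decompositions of decomposition spaces, arXiv:1612.08772.
\end{thebibliography}
\end{document}
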